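\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\V{{\bf V}}
\def\W{{\bf W}}
\def\Z{{\bf Z}}
\def\E{{\bf E}}
\def\C{\mathcal{C}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\begin{center}
{\LARGE Synchronization and Limit Cycles in}

\vspace{.15cm}
{\LARGE Integrate and Fire Networks: a Short Proof}

\vspace{.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Catsigeras and Guiraud proved that large excitatory integrate and fire networks synchronize, and that in strongly coupled networks with inhibition the stable orbits are attracted by countably many limit cycles. We give a short self-contained proof of both statements, including the version of the second for general piecewise contractive maps. Synchronization is obtained by looking at the last neuron to fire. The limit cycles are obtained by minimizing a continuous function on the closure of one orbit, without refining any partition. The proof also lowers the required number of neurons from a quadratic bound to a sharp linear one, and removes a genericity assumption on the weights.
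\end{abstract}

\section{Introduction}

In an integrate and fire network, the potential of each neuron rises towards a threshold $\theta$. On reaching it, the neuron is reset and sends a pulse to the others. The pulses make the dynamics discontinuous, which is the main obstacle to describing it globally. Mirollo and Strogatz \cite{MS} proved that almost all orbits synchronize when the pulses are positive and equal. Generic convergence to periodic orbits was obtained by Cessac \cite{Ce} in discrete time, and by Catsigeras, Rovella and Budelli \cite{CRB} for inhibitory networks. Catsigeras and Guiraud \cite{CG} treated continuous time networks with unequal weights of both signs.

The aim of this paper is to simplify the proof of their main result, Theorem 1 of \cite{CG}, whose detailed forms are Theorems 4 and 5 of that paper. We obtain it in the following form. Here $n$ is the number of neurons, $m$ is the smallest absolute value of a weight, and (H1)--(H4) are the hypotheses of \cite{CG}, recalled in Sections \ref{MODEL} and \ref{CONTRACTION}.

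\begin{Theorem}\label{MAIN}
1) Assume {\rm (H1)}. If all the weights are positive and $n\geq 2\lceil\theta/m\rceil-1$, then every orbit becomes synchronized and periodic in finite time.

\noindent 2) Assume {\rm (H1)--(H4)} and that some neuron is inhibitory. Then every stable orbit is attracted by a limit cycle made of stable points. There are countably many such cycles, and finitely many if and only if they do not accumulate at a discontinuity of the return map.
\end{Theorem}

Part 1) is Theorem \ref{SYNC} in Section \ref{SYNCHRO}. In \cite{CG} it is proved for $n\geq\lceil\theta/m\rceil^2$, by following $\lceil\theta/m\rceil$ returns and applying the pigeonhole principle to the groups that fire. The later extensions to non-identical cells \cite{Ca} and to noisy neurons \cite{GT} also have quadratic conditions. We keep the last step of \cite{CG}, in which a large group makes the whole network fire. But we find this group directly, by counting the spikes received by the last neuron to fire.

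Part 2) follows from Theorem \ref{CYCLES} in Section \ref{ASYMPTOTIC}, which also covers all the piecewise contractive maps of \cite{CG}. The original proof sorts the stable points by the distance from their orbits to the discontinuities. In each class it builds successive generations of ``atoms'', shows that small atoms are mapped into one another, and applies Banach's theorem along cycles of atoms. Later periodicity theorems, which concern an attractor that avoids the discontinuities, also work with refinements of the partition: atoms in \cite{CGMU}, Markov partitions in \cite{JL}, and strongly invariant collections in \cite{GP}.

We need no such construction. The definition of stability forces the map $f$ to be continuous at each point of the closure of a stable orbit. On that compact set, a periodic point is found by minimizing $d(y,f^q(y))$ for a suitable $q$. This last idea is classical: the existence of periodic points for local contractions of a compact space is due to Edelstein \cite{Ed}, and minimizing the displacement is the usual proof of his fixed point theorem. We write it out in full. The elementary estimates of Section \ref{CONTRACTION} are those of \cite[Section 3]{CG} in condensed form, and we prove them too. No result of the cited papers is assumed.

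\section{The network and its return map}\label{MODEL}

\subsection{The model}

Fix $\gamma>0$ and $\alpha<0<\theta<\beta$. The neurons are the elements of $I=\{1,\dots,n\}$, with $n\geq2$, and a state is a vector of potentials $\V\in[\alpha,\theta]^n$. Below the threshold,
\begin{equation}\label{FREE}
\dot V_k=\gamma(\beta-V_k)\qquad\forall\,k\in I.
\end{equation}
When a set $J$ of neurons fires, their potentials are reset to $0$, and each $k\notin J$ receives the pulse $H_{Jk}:=\sum_{j\in J}H_{jk}$. The weights $H_{jk}$, $j\neq k$, are real constants, and $m:=\min_{j\neq k}|H_{jk}|$. A neuron $j$ is \emph{excitatory} if all its weights $H_{jk}$ are $\geq0$, and \emph{inhibitory} if they are all $\leq 0$. Two rules complete the model.

\vspace{1ex}
\noindent{\bf (H1)} A potential that a pulse would take below $\alpha$ is set to $\alpha$.

\vspace{1ex}
\noindent{\bf (H2)} Only the positive weights count in deciding whether simultaneous pulses make a neuron fire.

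\vspace{1ex}
\noindent The second rule is void when all the weights are positive.

\subsection{The return map}

Let $M(\V)=\max_k V_k$. Starting from $\V$, the first neurons to reach $\theta$ are those of $J_0(\V)=\{k: V_k=M(\V)\}$. By (\ref{FREE}), the potentials at that moment are
\begin{equation}\label{U}
U_k(\V)=\beta-\frac{(\beta-\theta)(\beta-V_k)}{\beta-M(\V)}\in[V_k,\theta].
\end{equation}
The set $J(\V)$ of all the neurons that fire is built from $J=J_0(\V)$ by adding, as long as possible, a neuron $k\notin J$ with $U_k(\V)+\sum_{j\in J}\max\{H_{jk},0\}\geq\theta$. We use only two consequences of this rule:
\begin{gather}
U_k(\V)+\sum_{j\in J(\V)}\max\{H_{jk},0\}<\theta\qquad\forall\,k\notin J(\V),\label{SILENT}\\
J(\V)=J_0(\V)\quad\text{if all the neurons of $J_0(\V)$ are inhibitory.}\label{NOAVAL}
\end{gather}
The state just after the firing is $\rho(\V)$, where, with $J=J(\V)$,
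\begin{equation}\label{RHO}
\rho_k(\V)=0\quad\text{if } k\in J,\qquad
\rho_k(\V)=\max\{\alpha,\,U_k(\V)+H_{Jk}\}\quad\text{if } k\notin J.
\end{equation}
Thus $\rho$ is a return map to the compact section $\Sigma=\{\V\in[\alpha,\theta]^n: V_k=0\text{ for some }k\}$, on which we use the supremum norm $\|\cdot\|$. The fixed point ${\bf 0}$ of $\rho$ corresponds to the \emph{synchronized orbit}, the periodic solution along which all the potentials are equal.

\section{Contraction of the return map}\label{CONTRACTION}

Put $a=\beta-\alpha$ and $b=\beta-\theta$, and let $\epsilon$ be the positive root of
\[
\epsilon(\epsilon+b)=ab.
\]
In this section the network has an inhibitory neuron and satisfies the following hypotheses.

\vspace{1ex}
\noindent{\bf (H3)} $\epsilon<\theta$ and $\epsilon<m$.\footnote{The first inequality means $ab<\theta\beta$, that is $\beta^2-(\alpha+2\theta)\beta+\alpha\theta<0$. In \cite{CG} it is written in the equivalent form $\beta<\frac12(\alpha+2\theta+\sqrt{\alpha^2+4\theta^2})$.}

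\vspace{1ex}
\noindent{\bf (H4)} Every neuron is excitatory or inhibitory.

\vspace{1ex}
\noindent Let $\C_s=\{\V\in\Sigma: M(\V)\leq s\}$. By (H3) we can fix $c$ with $\max\{0,\theta-m\}<c<\theta-\epsilon$.

\begin{Proposition}\label{ZONE}
1) If $J(\V)$ contains an inhibitory neuron, then $M(\rho(\V))<c$. Every orbit of $\rho$ contains such a state $\V$.

\noindent 2) If $\V\in\C_{\theta-\epsilon}$, then either $J(\V)=I$, or $J(\V)=J_0(\V)$ consists of inhibitory neurons. In both cases $M(\rho(\V))<c$.

\noindent 3) There is $\lambda\in(0,1)$ such that $\|\rho(\V)-\rho(\W)\|\leq\lambda\|\V-\W\|$ whenever $\V,\W\in\C_c$ and $J(\V)=J(\W)$.
\end{Proposition}

\begin{proof}
1) With $J=J(\V)$, inequality (\ref{SILENT}) gives $U_k(\V)+H_{Jk}<\theta-m$ for $k\notin J$, so $M(\rho(\V))<c$. If no inhibitory neuron ever fired, each of them would gain at least $m$ at every return, which is impossible.

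2) By (\ref{U}), $U_k(\V)\geq\beta-ab/(b+\epsilon)=\beta-\epsilon>\theta-m$ for all $k$. So if $J(\V)$ contains an excitatory neuron, (\ref{SILENT}) forces $J(\V)=I$. Otherwise (\ref{NOAVAL}) applies. In both cases an inhibitory neuron fires, and we use 1).

3) By (\ref{U}),
\[
U_k(\V)-U_k(\W)=\frac{b\,(V_k-W_k)}{\beta-M(\W)}+\frac{b\,(\beta-V_k)\,(M(\W)-M(\V))}{(\beta-M(\V))(\beta-M(\W))}.
\]
As $M$ is $1$-Lipschitz and $\beta-c>b+\epsilon$, each $U_k$ is Lipschitz on $\C_c$ with constant
\[
\lambda:=\frac{b}{\beta-c}+\frac{ab}{(\beta-c)^2}<\frac{b}{b+\epsilon}+\frac{\epsilon}{b+\epsilon}=1.
\]
For a fixed $J$, formula (\ref{RHO}) makes $\rho_k$ a $1$-Lipschitz function of $U_k$.
\end{proof}

The phase space used in \cite{CG} is $\Sigma^*:=\overline{\rho(\C_{\theta-\epsilon})}$. By 2), $\rho(\C_c)\subset\Sigma^*\subset\C_c$. Hence the compact sets $\Sigma^*$ and $\C_c$ are forward invariant, and by 1) every orbit enters them.

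\section{Synchronization of excitatory networks}\label{SYNCHRO}

The next theorem is part 1) of Theorem \ref{MAIN}. It contains \cite[Theorem 4]{CG}, because $2p-1\leq p^2$ and because the time below is the first of the two positive terms of the bound given there.

\begin{Theorem}\label{SYNC}
Assume {\rm (H1)} and that all the weights are positive. Let $p=\lceil\theta/m\rceil$. If $n\geq2p-1$, then from any initial state the network reaches ${\bf 0}$ in a time at most
\[
\frac1\gamma\ln\frac{\beta-\alpha}{\beta-\theta}.
\]
\end{Theorem}

\begin{proof}
Until it fires, a neuron gains at least $m$ at each firing of the network, and its potential is at least the solution of (\ref{FREE}) with the same initial value. So after finitely many firings, and a time at most $\gamma^{-1}\ln((\beta-\alpha)/\beta)$, all the potentials are nonnegative, and they remain so. Restart the clock at that moment. For the same reason, there is a first time $t\leq\gamma^{-1}\ln(\beta/(\beta-\theta))$ by which every neuron has fired.

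Some neuron fires for the first time at $t$. It has received all the spikes emitted before $t$ without firing, so there were at most $p-1$ of them. Hence at least $n-(p-1)\geq p$ neurons have not fired before $t$, and they all fire at $t$. They send at least $pm\geq\theta$ to every other neuron, so by (\ref{SILENT}) the whole network fires at $t$. The two bounds on the time add up to the stated one.
\end{proof}

\begin{Remark}
The two-group example of \cite[Section 4]{CG} shows that $2p-1$ cannot be lowered when $p\geq2$. Take two groups of $p-1$ neurons, with all the weights equal to $m$, and put one group at $0$ and the other at $v\in(0,\theta)$. The firing of the second group brings the first to
\[
h(v)=\beta-\frac{\beta(\beta-\theta)}{\beta-v}+(p-1)m,
\]
provided that this number is below $\theta$. Since $h(0)>0$ and $h(\theta)=(p-1)m<\theta$, some $v\in(0,\theta)$ satisfies $h(v)=v$. The two groups then fire alternately forever.
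\end{Remark}

\section{Limit cycles in networks with inhibition}\label{ASYMPTOTIC}

In this section $f$ is a map, not necessarily continuous, from a compact metric space $(X,d)$ to itself, and $\lambda\in(0,1)$ is fixed. Neighborhoods and continuity always refer to $X$. Section \ref{LOCAL} isolates the one property of $f$ that we use, and Section \ref{STABLE} the one consequence of stability. The main theorem is deduced in Section \ref{RESULTS} from a proposition proved in Section \ref{PROOF}.

\subsection{The map near its continuity points}\label{LOCAL}

Consider the inequality
\begin{equation}\label{LIP}
d(f(y),f(z))\leq\lambda\,d(y,z).
\end{equation}
We call $x$ a \emph{contraction point} if (\ref{LIP}) holds for all $y,z$ in a neighborhood of $x$. We call a periodic orbit $L$ a \emph{sink} if, for some $r>0$, it holds whenever $y\in L$ and $d(y,z)<r$. A periodic orbit made of contraction points is therefore a sink. The property we need is the following.

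\vspace{1ex}
\noindent{\bf (P)} If $f$ is continuous at $x$ and at $f(x)$, then $x$ is a contraction point or $\{f(x)\}$ is a sink.

\begin{Definition}\label{PC}
The map $f$ is \emph{piecewise contractive} if $X$ is covered by the closures of finitely many disjoint open sets, $f$ is $\lambda$-Lipschitz on each of these open sets, and $f$ is discontinuous at every point of the union $\partial\mathcal P$ of their boundaries.
\end{Definition}

This class contains the one of \cite[Definition 5.2]{CG}, where in addition $X\subset\mathbb R^n$ and the jumps are bounded below. Its maps satisfy (P), since a continuity point lies in one of the open sets. For the network, we check (P) directly. This avoids the description of the boundaries made in \cite[Section 5.1]{CG}, as well as the additional assumption $H_{jk}\neq-\theta$ used there.

\begin{Lemma}\label{NETWORK}
Under the hypotheses of Section \ref{CONTRACTION}, let $X\subset\C_c$ be compact and forward invariant. Then $f=\rho|_X$ satisfies {\rm (P)}.
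\end{Lemma}

\begin{proof}
By Proposition \ref{ZONE}, $f$ is $\lambda$-Lipschitz on each of the finitely many pieces $X_B=\{\W\in X:J(\W)=B\}$. Call $\V$ a border point if $\V\in\overline{X_B}$ for some $B\neq A:=J(\V)$. All other points are contraction points. So let $\V$ be a border point, with $f$ continuous at $\V$ and at $f(\V)$. Let $\E$ be the state equal to $0$ on $A$ and to $\alpha$ elsewhere. We claim that $f(\V)=\E=f(\E)$.

This is clear if $A=I$. Otherwise $A=J_0(\V)$ consists of inhibitory neurons. For $\W$ near $\V$ we have $J_0(\W)\subset A$, so $J(\W)=J_0(\W)$ by (\ref{NOAVAL}). Hence $B\subsetneq A$. Letting $\W\to\V$ in $X_B$ gives
\begin{equation}\label{MATCH}
f_k(\V)=\max\{\alpha,\,U_k(\V)+H_{Bk}\}\qquad\forall\,k\notin B.
\end{equation}
For $k\notin A$, by (\ref{RHO}) the same equality holds with the strictly smaller pulse $H_{Ak}$, which forces $f_k(\V)=\alpha$. Thus continuity at the border point $\V$ implies $f(\V)=\E$.

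For $k\in A\setminus B$, equality (\ref{MATCH}) says that $H_{Bk}=-\theta$. If $\W\in X_B$, then $U_k(\W)<\theta$, so $f_k(\W)<0$ and $k\notin J_0(f(\W))$. Now $f(\W)\to\E$ as $\W\to\V$, and $J=J_0$ near $\E$ because $J_0(\E)=A$. So $\E$ is also a border point with $J(\E)=A$, and the previous paragraph gives $f(\E)=\E$. The claim is proved.

Finally, any $\W$ near $\E$ lies in a piece whose closure contains $\E$. Letting $\Z\to\E$ within this piece in $\|f(\Z)-f(\W)\|\leq\lambda\|\Z-\W\|$ shows that $\{\E\}$ is a sink.
\end{proof}

\subsection{Stable points}\label{STABLE}

The next two definitions are those of \cite{CG}.

\begin{Definition}
A point $x$ is \emph{stable} if for every $\nu>0$ there is $\delta>0$ such that, for all $l\geq0$ and $z\in X$,
\[
d(f^l(x),z)<\delta\quad\Longrightarrow\quad d(f^{l+k}(x),f^k(z))<\nu\quad\forall\,k\geq1.
\]
The set of stable points is denoted by $S$.
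\end{Definition}

\begin{Definition}
Let $\omega(x)$ be the set of subsequential limits of $(f^k(x))_{k\geq0}$, and let $\omega(S)=\bigcup_{x\in S}\omega(x)$. The \emph{basin} of a periodic orbit $L$ is $\{x:\omega(x)=L\}$. If it contains a neighborhood of $L$, then $L$ is a \emph{limit cycle}.
\end{Definition}

For a sink $L$, induction gives $d(f^k(y),f^k(z))\leq\lambda^kd(y,z)$ whenever $y\in L$ and $d(y,z)<r$. So \emph{a sink is a limit cycle contained in $S$}.

\begin{Lemma}\label{CONT}
If $x$ is stable, then $f$ is continuous at every point of the closure of the orbit of $x$.
\end{Lemma}

\begin{proof}
Let $y$ be in this closure, and let $\nu$ and $\delta$ be as in the definition of stability. If $d(y,z)<\delta$, then some $f^l(x)$ is at distance less than $\delta$ from both $y$ and $z$. Hence $d(f(y),f(z))<2\nu$.
\end{proof}

\subsection{Main results on the stable dynamics}\label{RESULTS}

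\begin{Proposition}\label{KEY}
Assume {\rm (P)}. If $f$ is continuous at every point of the closure of the orbit of $x$, then a neighborhood of $x$ lies in the basin of a sink.
\end{Proposition}

The proof is in Section \ref{PROOF}. We first deduce the theorem, whose last assertion completes the statement of \cite[Theorem 5]{CG}.

\begin{Theorem}\label{CYCLES}
Assume {\rm (P)}. Every stable point lies in the basin of a limit cycle contained in $S$, and $\omega(S)$ is a countable union of such cycles. Their number is finite if and only if $f$ is continuous at every point of $\overline{\omega(S)}$. For a piecewise contractive map, it is finite if $d(\omega(S),\partial\mathcal P)>0$ and countably infinite if $d(\omega(S),\partial\mathcal P)=0$.
\end{Theorem}

\begin{proof}
If $x\in S$, then $\omega(x)$ is a sink, by Lemma \ref{CONT} and Proposition \ref{KEY}. The basins of the sinks are disjoint and have nonempty interior. As $X$ is separable, there are countably many sinks.

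If the number of cycles is finite, then $\overline{\omega(S)}=\omega(S)\subset S$, and Lemma \ref{CONT} gives the continuity. Conversely, suppose that $f$ is continuous at every point of $\overline{\omega(S)}$. This compact set is then forward invariant, because $\omega(S)$ is. By Proposition \ref{KEY} it is covered by the interiors of basins of sinks, hence by finitely many basins. Each basin contains only one periodic orbit, so the number of cycles is finite.

The last assertion follows because the discontinuity set of a piecewise contractive map is the compact set $\partial\mathcal P$.
\end{proof}

Part 2) of Theorem \ref{MAIN} is Theorem \ref{CYCLES} for the return map on $X=\Sigma^*$, which satisfies (P) by Lemma \ref{NETWORK}.

\begin{Remark}
One may prefer to define stability by allowing perturbations in the whole section $\Sigma$. A stable point in this sense has an iterate in $\C_c$ which is stable for $\rho|_{\C_c}$, so it is attracted by one of the countably many sinks of that map. These lie in $\{\V\in\Sigma:M(\V)<c\}$, which is open in $\Sigma$. So they are also limit cycles of $\rho$ in $\Sigma$.
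\end{Remark}

\subsection{Proof of Proposition \ref{KEY}}\label{PROOF}

Let $K$ be the closure of the orbit of $x$. By continuity, $f(K)\subset K$. It suffices to find a sink in $K$. Indeed, some $f^k(x)$ then lies in the interior of its basin, and $f^k$ is continuous at $x$.

If some $y\in K$ is not a contraction point, then $\{f(y)\}$ is a sink by (P). Otherwise, the Lebesgue number lemma gives $r>0$ such that (\ref{LIP}) holds for all $y,z\in K$ with $d(y,z)<r$. By compactness, $d(f^l(x),f^{l+q}(x))<r$ for some $l\geq0$ and $q\geq1$. So the continuous function
\[
g(y)=d(y,f^q(y)),\qquad y\in K,
\]
has a minimum smaller than $r$. At a point $y$ where this minimum is attained,
\[
g(y)\leq g(f(y))\leq\lambda\,g(y).
\]
Hence $g(y)=0$. The orbit of $y$ is periodic and made of contraction points, so it is a sink. \qed

\section{Conclusion}

Each half of the theorem of Catsigeras and Guiraud reduces to one observation. In an excitatory network with nonnegative potentials, fewer than $\theta/m$ spikes can precede the first spike of the last neuron to fire. In the presence of inhibition, the closure of a stable orbit contains no discontinuity, so a classical argument for continuous maps applies to it. Orbits that accumulate at a discontinuity are outside the scope of the theorem, and the examples of \cite{CGMU} show that for general piecewise contractions they need not approach a periodic orbit.

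\begin{thebibliography}{99}

\bibitem{Ca} E. Catsigeras, \emph{Dynamics of large cooperative pulsed-coupled networks}, arXiv:1302.5904.

\bibitem{CG} E. Catsigeras and P. Guiraud, \emph{Integrate and fire neural networks, piecewise contractive maps and limit cycles}, J. Math. Biol. 67 (2013), 609--655; arXiv:1011.1525. Statement numbers refer to the arXiv version.

\bibitem{CGMU} E. Catsigeras, P. Guiraud, A. Meyroneinc and E. Ugalde, \emph{On the asymptotic properties of piecewise contracting maps}, Dyn. Syst. 31 (2016), 107--135; arXiv:1108.1501.

\bibitem{CRB} E. Catsigeras, A. Rovella and R. Budelli, \emph{Contractive piecewise continuous maps modeling networks of inhibitory neurons}, arXiv:0805.2695.

\bibitem{Ce} B. Cessac, \emph{A discrete time neural network model with spiking neurons. Rigorous results on the spontaneous dynamics}, J. Math. Biol. 56 (2008), 311--345; arXiv:0706.0077.

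\bibitem{Ed} M. Edelstein, \emph{On fixed and periodic points under contractive mappings}, J. London Math. Soc. 37 (1962), 74--79.

\bibitem{GP} J. P. Gaiv\~ao and B. Pires, \emph{Multi-dimensional piecewise contractions are asymptotically periodic}, arXiv:2405.08444.

\bibitem{GT} P. Guiraud and E. Tanr\'e, \emph{Stability of synchronization under stochastic perturbations in leaky integrate and fire neural networks of finite size}, arXiv:1609.07103.

\bibitem{JL} S. Jain and C. Liverani, \emph{Piecewise contractions}, arXiv:2404.02371.

\bibitem{MS} R. E. Mirollo and S. H. Strogatz, \emph{Synchronization of pulse-coupled biological oscillators}, SIAM J. Appl. Math. 50 (1990), 1645--1662.

\end{thebibliography}

\end{document}
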